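\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{axgrp}[thm]{Axioms}
\newtheorem{rem}[thm]{Remark}

\newcommand\LFM{\mathbf{LFM}}
\newcommand\id{\mathrm{id}}
\newcommand\tr{\mathrm{tr}}
\newcommand\black{\mathsf{black}}
\newcommand\white{\mathsf{white}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}
\newcommand\bk[2]{\langle #1|#2\rangle}
\newcommand\half{\underline{1/2}}

\title{Completeness of the fermionic ZW calculus\\ by polynomial substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Felice, Hadzihasanovic and Ng that the fermionic ZW calculus axiomatises the parity-preserving and parity-reversing maps of local fermionic modes. We show that the basic even diagrams act as substitutions of odd polynomials in anticommuting variables, so that their composites are normalised by expanding brackets. Every other diagram is built from these, the structural swap, two states and one effect, each of which takes a few lines to handle. All the equations that we use are derived from the original axioms.
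\end{abstract}

\section*{Introduction}

The fermionic ZW calculus is an equational theory of string diagrams for circuits of local fermionic modes. De Felice, Hadzihasanovic and Ng \cite{FHN} obtained it from the qubit ZW calculus \cite{H15,H17}, which goes back to work of Coecke and Kissinger \cite{CK}, and proved that it is complete: diagrams with equal interpretations are provably equal. Their proof first develops a calculus of black and white vertices of arbitrary arity, through some thirty derived equations and schemes. It then shows, by rewriting graphs of unbounded size, that normal forms are stable under negation of an output, trace, multiplication by zero and tensor product. Finally, it merges repeated terms and normalises each generator. Even and odd states have different normal forms.

We know of no essentially different proof of this theorem. Ng's thesis \cite{Ng} also treats the even fragment. The completeness theorems of Carette, Moutot, Perez and Vilmart \cite{CMPV} and of Perez and Carette \cite{PC} concern matchgates and their subfragments. Those for later qudit calculi \cite{ZXW,dVV} take white vertices of every arity as primitive. In the fermionic calculus, white vertices of odd arity do not exist, and the quaternary one is a composite whose properties have to be proved.

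Our proof starts from the observation that the axioms make the black comultiplication, the binary white vertices and the quaternary white vertex into \emph{homomorphisms of commutative monoids}, with the fermionic swap as symmetry. Such homomorphisms compose by substitution, and these three are a sum, a scalar multiple and a product of three factors. A few equations of fixed size then give all the algebra of odd Grassmann polynomials. The tensor product of normal forms becomes a substitution. The negation and trace lemmas are replaced by one calculation on the polynomial $x_1\wedge x_2\wedge x_3+x_4$. Spare occupied modes let a single normal form serve both parities, and no absorption lemma is needed.

Several ingredients have precedents. Written out as a graph, our normal form is essentially the odd one of \cite{FHN}. Adding states by means of a control wire is an idea of Jeandel, Perdrix and Vilmart \cite{JPV}, used here in the form of \cite{SWY}. Closest to our method is the result of Agnew, Yeh and Yeung \cite{AYY} that controlled states of qubits form a ring of commuting multilinear polynomials, with completeness for the corresponding arithmetic fragment. Linear substitutions give the usual presentation of matrices by a bialgebra \cite{WW}, and Grassmann polynomials are a standard description of fermionic systems; see for example \cite{Bravyi}. Our contribution is to obtain nonlinear substitution inside the fermionic calculus, and to reduce the whole theorem to it.

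Sections \ref{sec:model} and \ref{sec:components} fix the model and the language. Section \ref{sec:axioms} states the axioms and derives the equations that we need. Section \ref{sec:complete} proves the theorem.

\section{The model}\label{sec:model}

Let $B=\mathbb C^2$, with basis $\ket0,\ket1$. For $S\subseteq\{1,\dots,n\}$, let $\ket S$ be the basis vector of $B^{\otimes n}$ with a $1$ exactly at the positions in $S$. Its \emph{parity} is that of $|S|$.

\begin{defi}
The monoidal category $\LFM$ has the spaces $B^{\otimes n}$, $n\ge0$, as objects. Its morphisms are the linear maps that preserve parity (\emph{even} maps) and those that reverse it (\emph{odd} maps). The monoidal product is the ordinary tensor product.
\end{defi}

\section{Components}\label{sec:components}

We write diagrams as terms. Juxtaposition is composition, from right to left; $\id$ is an identity on the appropriate number of wires; the empty diagram is $1$.

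\begin{defi}
The language $F[T]$ is the free strict monoidal category with objects $\mathbb N$ on the following generators. Their interpretations define a monoidal functor $f:F[T]\to\LFM$.
\[
\begin{array}{lll}
\text{structural swap} & s:2\to2 & \ket{ab}\mapsto\ket{ba}\\
\text{fermionic swap} & c:2\to2 & \ket{ab}\mapsto(-1)^{ab}\ket{ba}\\
\text{dualities} & {\cup}:0\to2,\quad {\cap}:2\to0 & \ket{00}+\ket{11},\quad \bra{00}+\bra{11}\\
\text{black vertices} & \black_2:0\to2 & \ket{10}+\ket{01}\\
 & \black_3:0\to3 & \ket{100}+\ket{010}+\ket{001}\\
\text{white vertices} & \white_z:0\to2\quad(z\in\mathbb C) & \ket{00}+z\ket{11}
\end{array}
\]
A \emph{state} is a diagram $0\to n$. The \emph{parity} of a diagram is that of its number of black vertices.
\end{defi}

The inputs and outputs of a diagram are its \emph{legs}. The dualities bend inputs into outputs and conversely, and the \emph{transpose} of a diagram is its rotation by a half turn. We use the following composites.
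\begin{enumerate}
\item $X$ and $w_z$, of type $1\to1$, are $\black_2$ and $\white_z$ with one leg bent.
\item $\Delta:1\to2$ is $\black_3$ with one leg bent, precomposed with $X$. Its transpose is $\mu:2\to1$. Thus $f(\Delta)$ sends $\ket0$ to $\ket{00}$ and $\ket1$ to $\ket{10}+\ket{01}$.
\item The diagram $\ket1$ is $\black_3$ with two legs joined, and $\ket0:=X\ket1$. Their transposes are $\bra1$ and $\bra0$. These are interpreted as the notation suggests. We abbreviate tensor products of them as $\ket{110}$, $\ket{1^k}$, and so on.
\item The scalars $o:={\cap}\,\black_2$ and $\underline z:=\bra1w_z\ket1$ are interpreted as $0$ and $z$.
\item The \emph{self-crossing} $\theta:1\to1$ is the partial trace of $c$.
\item A \emph{rung} is a copy of $K:=sc$, interpreted as the controlled-$Z$ gate. We write $K_{ij}$ for a rung between wires $i$ and $j$, brought together by structural swaps.
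\item The \emph{even projector}, or quaternary white vertex, is
\[
P:=\half\otimes\tr_0(K_{02}K_{01}):2\to2,
\]
where $\tr_0$ closes an auxiliary wire $0$ into a loop. The loop crosses each of wires $1$ and $2$ once with $c$ and once with $s$. We have $f(P)=\ket{00}\bra{00}+\ket{11}\bra{11}$. Bending one input of $P$ gives $\tau:1\to3$.
\end{enumerate}
Of these, $X$, $\ket1$, $\bra1$ and $o$ are odd, and the others are even.

\section{Axioms and derived equations}\label{sec:axioms}

Let $E$ be the set of axioms of \cite[Section 3]{FHN}, and $F[T/E]$ the quotient of $F[T]$ by $E$. Below we write as terms everything that we use from $E$, up to bending wires and cancelling pairs of $X$. The axioms are sound, by evaluation on basis vectors, so $f$ induces a functor $f_E:F[T/E]\to\LFM$. From now on, equations between diagrams are meant in $F[T/E]$.

\begin{axgrp}\label{ax1}\emph{Structural axioms.}
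The swap $s$ is a natural symmetry, and ${\cup},{\cap}$ satisfy the snake equations and are invariant under $s$.

We therefore bend and permute wires freely \cite{KL}, and use each equation together with its transpose. A diagram is \emph{symmetric} if it is invariant under all structural permutations of its legs.
\end{axgrp}

\begin{axgrp}\label{ax2}\emph{Axioms for the fermionic swap.}
We have $cc=\id$. Let $c_{1,n}$ carry one wire across $n$ others by fermionic swaps. For each generator $D:m\to n$, of parity $d$,
\begin{equation}\label{eq:slide}
c_{1,n}(\id\otimes D)=(D\otimes\theta^d)\,c_{1,m}.
\end{equation}
\end{axgrp}

\begin{axgrp}\label{ax3}\emph{Axioms for black vertices.}
\[
\begin{array}{ll}
(a)\ \black_2\text{ is symmetric}, & (b)\ \black_3\text{ is symmetric},\\
(c)\ c\Delta=\Delta, & (d)\ XX=\id,\\
(e)\ (\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta, & (f)\ (\bra0\otimes\id)\Delta=\id,\\
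(g)\ \Delta\mu=(\mu\otimes\mu)(\id\otimes c\otimes\id)(\Delta\otimes\Delta),\quad & (h)\ \Delta\ket0=\ket{00},\\
(i)\ \bk00=1, & (j)\ o\otimes o=o.
\end{array}
\]
We write $\Delta_r:1\to r$ for the iterated comultiplication, with $\Delta_0=\bra0$.
\end{axgrp}

\begin{axgrp}\label{ax4}\emph{Axioms for white vertices.}
\[
\begin{array}{ll}
(a)\ \white_z\text{ is symmetric}, & (b)\ \Delta w_z=(w_z\otimes w_z)\Delta,\\
(c)\ w_z\ket0=\ket0, & (d)\ w_1=\id,\\
(e)\ w_0=\ket0\bra0, & (f)\ \mu(w_y\otimes w_z)\Delta=w_{y+z},\\
(g)\ w_yw_z=w_{yz}, & (h)\ P\text{ is invariant under rotation of its four legs},\\
(i)\ \tau\mu=(\mu\otimes\mu\otimes\mu)\,\rho_s\,(\tau\otimes\tau).\quad
\end{array}
\]
Here $\rho$ is the permutation that interleaves two triples of wires. For any permutation $\sigma$, we write $\sigma_s$ and $\sigma_c$ for its realisations by structural and by fermionic swaps.
\end{axgrp}

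We now derive what we need. Several of these equations also occur in \cite{FHN}, notably the value of the circle, the symmetry and associativity of $P$, and the removal of fermionic crossings. The argument for associativity is theirs.

\begin{prop}\label{prop:black}
The following equations hold.
\begin{enumerate}[label=$(\alph*)$]
\item $\Delta\ket1=\black_2$, \ $(\bra1\otimes\id)\Delta=\ket0\bra1$, \ $\bk11=1$, \ and $o=\bk01=\bk10$.
\item $scs=c$ and $\mu c=\mu$.
\item $\half\otimes({\cap}{\cup})=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Axioms \ref{ax3}$(f)$ and $(h)$ say that plugging $\ket0$ into a leg of $\black_3$ leaves $\black_2$, and that plugging $\ket1$ leaves $\ket{00}$. This gives the first two equations of $(a)$. The third is Axiom \ref{ax3}$(i)$ with $XX$ cancelled, and $o={\cap}\Delta\ket1=\bra1X\ket1$ by the definition of $\bra1$.

For $(b)$, we solve the bialgebra law for the swap, following Schauenburg \cite{Sch}:
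\[
c=(\mu\otimes\mu)(w_{-1}\otimes\Delta\mu\otimes w_{-1})(\Delta\otimes\Delta).
\]
Indeed, Axiom \ref{ax3}$(g)$ and (co)associativity turn the right-hand side into $(\mu\otimes\mu)(A\otimes c\otimes A')(\Delta\otimes\Delta)$, with $A=\mu(w_{-1}\otimes\id)\Delta$ and $A'=\mu(\id\otimes w_{-1})\Delta$. Both are $w_0=\ket0\bra0$, so the (co)unit laws leave $c$. The displayed expression is its own left-right mirror image, and $\Delta,\mu$ are invariant under $s$; hence $scs=c$. It is also its own transpose, so $\mu c=\mu$ is the transpose of $c\Delta=\Delta$.

For $(c)$, the scalar $\underline{1+z}=\bra1\mu(\id\otimes w_z)\Delta\ket1$ is, by $(a)$ and $XX=\id$, a circle carrying $w_z$. In particular $\underline2={\cap}{\cup}$. Moreover,
\[
\underline2\otimes\ket0=(\bra1\otimes\id)\Delta w_2\ket1=(\bra1w_2\otimes w_2)\,\black_2=w_2Xw_2\ket1.
\]
Applying $\bra1w_{1/2}Xw_{1/2}$ to both ends gives $\underline2\otimes\half=1$.
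\end{proof}

\begin{prop}\label{prop:slide}
We have $\theta\theta=\id$, and \eqref{eq:slide} holds for every diagram $D:m\to n$ of parity $d$. Equivalently,
\begin{equation}\label{eq:rungs}
K_{0n}\cdots K_{01}\,(\id\otimes D)=(\theta^d\otimes D)\,K_{0m}\cdots K_{01}.
\end{equation}
Furthermore, $K_{ij}=K_{ji}=K_{ij}^{-1}$, and the end of a rung slides along its wire past other rungs, past $w_z$, and around dualities.
\end{prop}
\begin{proof}
By Axioms \ref{ax2}, diagrams without black vertices, such as $\theta$, slide freely through $c$, while each black vertex leaves a $\theta$ on the wire that it crosses. Sliding $XX=\id$ gives $\theta\theta\otimes\id=\id$, and we remove the second wire using $\bk00=1$. This proves \eqref{eq:slide} for all $D$. Carrying the extra wire back by structural swaps gives \eqref{eq:rungs}. The equations $K_{ij}=K_{ji}=K_{ij}^{-1}$ follow from $sc=cs$. The last three claims are then \eqref{eq:rungs} for $D=s$, for $D=w_z$, and for the dualities.
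\end{proof}

A \emph{tree} is a diagram with one input built from $\tau$ and identities by composition and tensor product.

\begin{prop}\label{prop:white}
The projector has the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item $P$ is symmetric. A $w_z$ or the end of a rung can be moved from any leg of $P$ to any other.
\item For odd $r$, all trees $1\to r$ are equal. Their common value $\tau_r$ is invariant under structural permutations of its outputs.
\item $\tau\ket b=\ket{bbb}$ for $b=0,1$.
\item $\mu P=\ket0\bra{00}$ and $\mu(\id\otimes X)P=\ket1{\cap}$.
\end{enumerate}
\end{prop}
\begin{proof}
Call the input and output of the $i$-th wire $i$ and $i'$. Rungs slide around dualities, so $P$ is invariant under the exchange of $1$ and $1'$. These legs are adjacent in the cyclic order, so their exchange and the rotation of Axiom \ref{ax4}$(h)$ generate all permutations. By Proposition \ref{prop:slide}, a $w_z$ or the end of a rung moves from $1$ to $1'$, hence between any two legs. This proves $(a)$.

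Since rungs commute, $(\id\otimes P)(P\otimes\id)=(P\otimes\id)(\id\otimes P)$. The left-hand side is invariant under permutations of $\{1,2,1'\}$ and of $\{3,2',3'\}$, and the right-hand side under the exchange of $2$ and $3$. So two copies of $P$ joined along one leg form a symmetric diagram, and
\[
(\tau\otimes\id\otimes\id)\tau=(\id\otimes\tau\otimes\id)\tau=(\id\otimes\id\otimes\tau)\tau.
\]
This associative law identifies all trees $1\to r$. Any two adjacent outputs can be taken to belong to one $\tau$, which proves $(b)$.

For $(c)$, put $Q_b:=\half\otimes\tr_0((\theta^b\otimes\id)K_{01}):1\to1$. Closing wire $0$ in \eqref{eq:rungs}, for $D=\ket b\otimes\id$ and for $D=\ket{bb}$, gives
\[
P(\ket b\otimes\id)=\ket b\otimes Q_b,\qquad P\ket{bb}=\half\otimes({\cap}{\cup})\otimes\ket{bb}=\ket{bb}.
\]
By the first equation, $\tau\ket b$ is unchanged by $\ket b\bra b$ on one of its legs, hence by symmetry on all three. So $\tau\ket b=\bra{bb}P\ket{bb}\otimes\ket{bbb}$, and the scalar is $1$ by the second equation.

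It follows that $Q_b=(\bra b\otimes\id)P(\ket b\otimes\id)=\ket b\bra b$. For any $D:2\to1$ of parity $b$, compose \eqref{eq:rungs} with $\theta^b$ on wire $0$ and close that wire. We obtain $DP=Q_bD=\ket b\bra bD$. The two equations of $(d)$ are the cases $D=\mu$ and $D=\mu(\id\otimes X)$, because $\bra0\mu=\bra{00}$ and $\bra1\mu={\cap}(\id\otimes X)$.
\end{proof}

\begin{prop}\label{prop:uncross}
Fermionic and structural swaps are interchangeable in the following cases.
\begin{enumerate}[label=$(\alph*)$]
\item Let $t_1,\dots,t_r$ be trees, each precomposed with some $w_z$, and let $\sigma$ permute their outputs, keeping those of each tree in order. Then
$\sigma_c(t_1\otimes\dots\otimes t_r)\Delta_r=\sigma_s(t_1\otimes\dots\otimes t_r)\Delta_r$.
\item $(\mu\otimes\mu\otimes\mu)\rho_c(\tau\otimes\tau)=(\mu\otimes\mu\otimes\mu)\rho_s(\tau\otimes\tau)$.
\end{enumerate}
\end{prop}
\begin{proof}
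Since $c=sK$, in both cases the two sides differ by rungs that join two different trees. We remove these one at a time, using Proposition \ref{prop:white}$(a)$. In $(a)$, move a rung to the inputs of its two trees. By coassociativity and $s\Delta=\Delta$, these can be taken to be the outputs of a single $\Delta$, and $K\Delta=\Delta$. In $(b)$, move it to the inputs of the first $\mu$, and use $\mu K=\mu$.
\end{proof}

\section{Normal form and completeness}\label{sec:complete}

The argument has three steps. We first identify a class of diagrams with odd Grassmann polynomials. We then show that the states described by polynomials are closed under a few operations. Finally, we check that these operations produce every state.

By Proposition \ref{prop:slide}, the even diagrams form a symmetric monoidal category \emph{with symmetry $c$}. In it, $(\mu,\ket0)$ is a commutative monoid. We use the standard fact that, in a symmetric monoidal category, the tensor product of commutative monoids is their coproduct in the category of commutative monoids and homomorphisms; see \cite{Fox} for the dual statement.

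Explicitly, every object $n$ is a commutative monoid. Let $x_i:=\ket{0^{i-1}}\otimes\id\otimes\ket{0^{n-i}}:1\to n$. For homomorphisms $p_1,\dots,p_m:1\to n$, there is a unique homomorphism
\[
[p_1,\dots,p_m]:m\to n\qquad\text{such that}\qquad[p_1,\dots,p_m]\,x_i=p_i\quad\text{for all }i.
\]
It is obtained from $p_1\otimes\dots\otimes p_m$ by gathering corresponding outputs with fermionic swaps and multiplying them.

Now $\Delta$ and $\bra0$ are homomorphisms by Axioms \ref{ax3}$(g)$--$(i)$, and $w_z$ is one by Axioms \ref{ax4}$(a)$--$(c)$. So is $\tau$, by Axiom \ref{ax4}$(i)$ with Propositions \ref{prop:uncross}$(b)$ and \ref{prop:white}$(c)$. The following are therefore operations on homomorphisms $1\to n$:
\[
0:=\ket{0^n}\bra0,\qquad p+q:=[p,q]\Delta,\qquad z\cdot p:=p\,w_z,\qquad p\wedge q\wedge r:=[p,q,r]\tau.
\]
Postcomposition with a homomorphism $h$ preserves them, since $h[p_1,\dots,p_m]=[hp_1,\dots,hp_m]$.

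\begin{defi}
A \emph{polynomial} is a homomorphism $1\to n$ obtained from $x_1,\dots,x_n$ by these operations. A \emph{substitution} is a homomorphism $[p_1,\dots,p_m]$ where all the $p_i$ are polynomials.
\end{defi}

Substitutions send polynomials to polynomials, so they are closed under composition and tensor product. They include
\[
c=[x_2,x_1],\quad \mu=[x_1,x_1],\quad \Delta=x_1+x_2,\quad w_z=z\cdot x_1,\quad \tau=x_1\wedge x_2\wedge x_3.
\]
For $S=\{i_1<\dots<i_r\}$ with $r$ odd, let $x_S$ be the monomial $[x_{i_1},\dots,x_{i_r}]\tau_r$.

\begin{lem}[Expansion]\label{lem:expand}
Every polynomial $p:1\to n$ is equal to a sum $\sum_S z_S\cdot x_S$ over the subsets $S\subseteq\{1,\dots,n\}$ of odd size. For such a sum, $f(p\ket1)=\sum_Sz_S\ket S$. In particular, $p$ is determined by $f(p\ket1)$.
\end{lem}
\begin{proof}
We claim that the polynomials form a vector space with an associative, trilinear, alternating ternary product. Each law need only be checked on distinct variables $x_1,\dots,x_m$, because postcomposing with $[p_1,\dots,p_m]$ then gives the general case.

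The vector space laws, on variables, are Axioms \ref{ax3}$(c),(e),(f)$ and \ref{ax4}$(b),(d)$--$(g)$. Associativity is Proposition \ref{prop:white}$(b)$, and scalars can be pulled out of each factor by Proposition \ref{prop:white}$(a)$. For additivity, take Axiom \ref{ax4}$(i)$, bend both inputs into outputs, and bend one output into an input. By the symmetry of $P$ and Proposition \ref{prop:uncross}$(a)$, the result is
\[
(\Delta\otimes\id\otimes\id)\tau=(\id\otimes\id\otimes\mu\otimes\mu)\,\rho_c\,(\tau\otimes\tau)\Delta,
\]
which reads $(x_1+x_2)\wedge x_3\wedge x_4=x_1\wedge x_3\wedge x_4+x_2\wedge x_3\wedge x_4$. Putting the two bent inputs in the second or third place gives additivity in the other factors. Finally, bending an input in $\mu P=\ket0\bra{00}$ gives
\[
(\mu\otimes\id)\tau=\ket{00}\bra0=(\id\otimes\mu)\tau,
\]
that is, $x_1\wedge x_1\wedge x_2=0=x_1\wedge x_2\wedge x_2$. This proves the claim.

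As usual, it follows that exchanging adjacent factors changes the sign of a product. We can thus expand $p$, sort each monomial, discard those with a repeated variable, and collect terms.

Homomorphisms send $\ket0$ to $\ket{0^n}$, and $f(\Delta\ket1)=\ket{10}+\ket{01}$, so the map $p\mapsto f(p\ket1)$ is additive. It sends $z\cdot x_S$ to $z\ket S$, which gives the formula.
\end{proof}

\begin{thm}[Universality]\label{thm:full}
The functor $f$ is full.
\end{thm}
\begin{proof}
By bending wires, it is enough to represent vectors. An odd vector is $f(p\ket1)$ for some polynomial $p$, by Lemma \ref{lem:expand}. For an even vector $v$, represent $v\otimes\ket1$ and close the last wire with $\bra1$.
\end{proof}

\begin{defi}
A \emph{normal form} for a state $\psi:0\to n$ is an equation
\[
\psi\otimes\ket{1^k}=p\ket1,
\]
where $k\ge0$ and $p:1\to n+k$ is a polynomial.
\end{defi}

The equation $\tau\ket1=\ket{111}$ has two consequences.
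\begin{enumerate}[label=(N\arabic*)]
\item\label{pad} In a normal form, we can increase $k$ by $2$, replacing $p$ with $(p\otimes\id\otimes\id)\tau=p\wedge x_{n+k+1}\wedge x_{n+k+2}$.
\item\label{many} If $\psi\otimes\ket{1^k}=h\ket{1^m}$ for a substitution $h$, then $\psi$ has a normal form. Indeed, after tensoring both sides with $\ket1$ if necessary, $m$ is odd, and then $h\ket{1^m}=(h\tau_m)\ket1$.
\end{enumerate}

\begin{lem}[Composition]\label{lem:comp}
Suppose that $\psi$ and $\varphi$ have normal forms. Then so do $h\psi$ for a substitution $h$, $\pi_s\psi$ for a permutation $\pi$, and $\psi\otimes\varphi$.
\end{lem}
\begin{proof}
Let $\psi\otimes\ket{1^k}=p\ket1$ and $\varphi\otimes\ket{1^l}=q\ket1$. For $h\psi$, take the polynomial $(h\otimes\id)p$.

For $\pi_s\psi$, extend $\pi$ by the identity on the last $k$ wires, and expand $p$. By the definitions,
\[
p=\sum_{i=1}^rz_i\cdot x_{S_i}=M\,\sigma_c\,(\tau_{|S_1|}w_{z_1}\otimes\dots\otimes\tau_{|S_r|}w_{z_r})\,\Delta_r.
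\]
Here the $i$-th tree has one wire destined for each output in $S_i$, the permutation $\sigma$ sorts the wires by destination, and $M$ multiplies those with the same destination. Proposition \ref{prop:uncross}$(a)$ replaces $\sigma_c$ with $\sigma_s$. Trees and iterated multiplications are invariant under structural permutations, so the resulting diagram depends only on the $z_i$ and on which trees are joined to which outputs. Hence $\pi_sp=\sum_iz_i\cdot x_{\pi(S_i)}$, which is a polynomial.

Lastly, $\psi\otimes\ket{1^k}\otimes\varphi\otimes\ket{1^l}=(p\otimes q)\ket{11}$ has a normal form by \ref{many}. So does its permutation $\psi\otimes\varphi\otimes\ket{1^{k+l}}$, and therefore so does $\psi\otimes\varphi$.
\end{proof}

\begin{lem}[Contraction]\label{lem:contract}
If $\psi:0\to n$ has a normal form and $n\ge1$, then so does $(\bra1\otimes\id)\psi$.
\end{lem}
\begin{proof}
Let $\psi\otimes\ket{1^k}=p\ket1$, and put $u=x_{n+k+1}$, $v=x_{n+k+2}$. By \ref{pad}, $\psi\otimes\ket{1^{k+2}}=(p\wedge u\wedge v)\ket1$. Expand $p$ and separate the monomials that contain $x_1$. This gives
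\[
p\wedge u\wedge v=x_1\wedge q\wedge v+r,
\]
where $q$ and $r$ are polynomials not involving $x_1$; the extra factor $u$ gives the monomials of $q$ odd degree. Regarding $q,v,r$ as polynomials on the wires other than the first, we can write the right-hand side as
\[
(\id\otimes[q,v,r])\,(x_1\wedge x_2\wedge x_3+x_4)=(\id\otimes[q,v,r])\,(\tau\otimes\id)\Delta.
\]
By Proposition \ref{prop:white}$(a),(c)$ we have $(\bra1\otimes\id)\tau=\ket{11}\bra1$, and by Proposition \ref{prop:black}$(a)$ we have $(\bra1\otimes\id)\Delta\ket1=\ket0$. Therefore
\[
\big((\bra1\otimes\id)\psi\big)\otimes\ket{1^{k+2}}=[q,v,r]\ket{110}=[q,v]\ket{11},
\]
and \ref{many} applies.
\end{proof}

\begin{thm}[Completeness]
The functor $f_E:F[T/E]\to\LFM$ is a monoidal equivalence.
\end{thm}
\begin{proof}
We first show that every state has a normal form. The empty diagram and $\ket1$ have one, with $p=x_1$. So does ${\cup}$: since $\Delta\ket1=(\id\otimes X){\cup}$, the second equation of Proposition \ref{prop:white}$(d)$, with its inputs bent, reads
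\[
{\cup}\otimes\ket1=(\id\otimes\id\otimes\mu)(\tau\otimes\id)\Delta\ket1=(x_1\wedge x_2\wedge x_3+x_3)\ket1.
\]
Every generator is built from substitutions, $s$, $\ket1$, ${\cup}$ and $\bra1$. Indeed, $c$ is a substitution, and
\begin{gather*}
\black_2=\Delta\ket1,\qquad\black_3=(\Delta\otimes\id)\,\black_2,\qquad\white_z=(w_z\otimes\id){\cup},\\
X=(\bra1\mu\otimes\id)(\id\otimes{\cup}),\qquad{\cap}=\bra1\mu(\id\otimes X).
\end{gather*}
So every state arises from the empty diagram by a sequence of steps, each of which applies a substitution or a structural permutation, tensors with $\ket1$ or ${\cup}$, or closes the first wire with $\bra1$. By Lemmas \ref{lem:comp} and \ref{lem:contract}, it has a normal form.

Now let $\psi,\varphi:0\to n$ have the same interpretation $v$, and take normal forms $\psi\otimes\ket{1^k}=p\ket1$ and $\varphi\otimes\ket{1^l}=q\ket1$.

Suppose that $v\ne0$. Both $v\otimes\ket{1^k}$ and $v\otimes\ket{1^l}$ are odd, so $k\equiv l\pmod2$, and by \ref{pad} we may take $k=l$. Then $p=q$ by Lemma \ref{lem:expand}. Closing the last $k$ wires with $\bra1$ gives $\psi=\varphi$.

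Suppose that $v=0$. Then $p=0$ by Lemma \ref{lem:expand}, so $p\ket1=o\otimes\ket{0^{n+k}}$. Closing the last $k$ wires with $\bra1$ gives $\psi=o^{\otimes(k+1)}\otimes\ket{0^n}$, which is $o\otimes\ket{0^n}$ by Axiom \ref{ax3}$(j)$. The same holds for $\varphi$.

Thus $f_E$ is injective on states, and hence faithful, by bending wires. It is full by Theorem \ref{thm:full}, and it is monoidal and bijective on objects.
\end{proof}

\begin{rem}
It is noted in \cite{FHN} that the theorem holds over any commutative ring in which $2$ is invertible. The proof above covers this case, with modules in place of vector spaces: the only inverse that it uses is the $1/2$ in the definition of $P$.
\end{rem}

\section{Conclusions and outlook}

The completeness of the fermionic ZW calculus rests on the fact that its axioms provide the algebra of odd Grassmann polynomials. The mixed axiom \ref{ax4}$(i)$ plays two parts in this: read in one direction, it makes the ternary product compatible with substitution, and read in another, it is the distributive law. Axiom \ref{ax3}$(j)$ is needed only at the last step, for the zero map.

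Completeness for bosonic and anyonic versions of the calculus is raised as a problem in \cite{FHN}. Our use of coproducts requires a symmetric braiding, so it would be interesting to know what replaces substitution in the anyonic case.

\end{document}
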